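\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Span}{\operatorname{span}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the ellipticity of cubic complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Xie proved that the complement of a cubic hypersurface
\(\{F=0\}\subset\PP^n\), \(n\geqslant2\), is holomorphically elliptic,
equivalently Oka, exactly when the cubic does not consist of three distinct
hyperplanes of a pencil. We give a short proof of the whole classification.
Each line on the affine cubic \(\{F=1\}\) yields a global spray, given by the
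exponential of one \(3\times3\) matrix. Multiplying the line by the cube roots
of unity reduces domination to linear algebra. The same argument covers all
dimensions and all cubics, singular or not, apart from six normal forms whose
complements are visibly products of curves.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

The Oka principle, which goes back to Oka~\cite{Oka} and
Grauert~\cite{Grauert}, says that certain analytic problems on Stein spaces
have only topological obstructions. Gromov~\cite{Gromov} showed that it holds
for maps into any manifold with a dominating holomorphic spray, and he called
such manifolds elliptic. The resulting theory of Oka manifolds is presented
in~\cite{ForstnericBook,ForstnericLarusson}. For a given manifold, the
difficulty usually lies in finding the sprays.

Complements of cubics were a well-known instance of this difficulty. Buzzard
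and Lu showed that \(\C^2\) dominates the complement of a smooth plane cubic
\cite[Proposition~5.1]{BuzzardLu}, and Forstneri\v c and L\'arusson asked
whether this complement is Oka \cite[Problem~B]{ForstnericLarusson}. Unions of
hyperplanes were treated by Hanysz \cite[Theorem~3.1]{Hanysz}, and irreducible
singular plane cubics by Kusakabe \cite[Corollary~4.9]{Kusakabe}. Xie then
settled all cubics in all dimensions \cite[Theorem~1.1]{Xie}. The purpose of
this paper is to give a simpler proof of that classification. We write
\(D_{\mathrm{red}}\) for the reduced hypersurface underlying \(D\).

\begin{theorem}[Xie]\label{thm:main}
Let \(n\geqslant2\). For any cubic hypersurface \(D\subset\PP^n\), possibly
singular, reducible or nonreduced, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item the complement \(\PP^n\setminus D\) is holomorphically elliptic;
\item the complement \(\PP^n\setminus D\) is an Oka manifold;
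\item \(D_{\mathrm{red}}\) does not consist of three distinct hyperplanes
through one linear subspace of codimension two.
\end{enumerate}
\end{theorem}

We call \(D\) \emph{exceptional} when (iii) fails.

\medskip
\noindent\textbf{Proof strategy.}
\smallskip

Throughout, \(F\) is a nonzero cubic form on \(V=\C^{n+1}\), \(n\geqslant2\),
and
\[
D=\{F=0\}\subset\PP^n,\qquad X=\{F=1\}\subset V .
\]
By Euler's identity, \(dF_x(x)=3\) for \(x\in X\). Hence \(X\) is smooth, and
\(x\mapsto[x]\) is an unramified three-sheeted covering
\(X\to\PP^n\setminus D\).

Call a line in \(\PP^n\) a \emph{one-point line} if its set-theoretic
intersection with \(D\) is a single point, its \emph{contact point}. The model
is an inflectional tangent of a plane cubic. The proof rests on the following
condition, in which ``general'' refers to a nonempty Zariski open subset of
the Grassmannian of planes; for \(n=2\) the only plane is \(\PP^2\).
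\begin{equation}\label{eq:star}
\begin{gathered}
\text{A general plane in \(\PP^n\) contains two one-point lines}\\
\text{with distinct contact points.}
\end{gathered}
\tag{$*$}
\end{equation}

\begin{theorem}\label{thm:criterion}
If \(D\) satisfies \eqref{eq:star}, then \(X\) has a dominating holomorphic
spray \(X\times\C^m\to X\) for some \(m\).
\end{theorem}

A one-point line lifts to three parallel affine lines on \(X\), and each lift
gives a spray. Comparing their velocities shows that a linear form obstructing
domination must vanish at every contact point. Two contact points in one plane
then give a contradiction. Finally, \eqref{eq:star} holds for every cubic apart
from six normal forms, whose complements can be read off from their equations.

\medskip
\noindent\textbf{Relation with earlier proofs.}
\smallskip

We take two ideas from~\cite{Xie}: the passage to the covering \(X\), and the
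use of Hamiltonian flows on the conics residual to a line. Residual conics had
been used before by Kaliman and Zaidenberg~\cite{KalimanZaidenberg} to
construct sprays on projective cubics. In~\cite{Xie} the flows are glued on a
blowup by means of a line bundle of time parameters and, for \(n\geqslant3\),
rescaled and descended. Domination is obtained from the incidences of the
\(27\) lines when \(n=2\), and from the spanning and transfer results
of~\cite{KalimanZaidenberg} when \(n\geqslant3\). Irreducible singular cubics
require an induction based on Kusakabe's localization theorem and Hanysz's
theorem on meromorphic graphs, and reducible cubics require overshears.

Two observations replace all these steps. First, if the plane through a line
and a point \(x\) is parametrized using \(x\) itself, then Xie's flow is given
by a single formula, entire in \(x\), and there is nothing to glue or descend
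(Proposition~\ref{prop:spray}). Second, the deck transformations of \(X\) give
domination at every point, whatever the singularities of \(D\)
(Section~\ref{sec:domination}). The second observation is special to
\(\{F=1\}\). We neither use nor reprove the auxiliary results
\cite[Theorems~1.4 and~1.5]{Xie} on other affine cubics.

A different route was opened by An, Du, Guo, Wang and Xie~\cite{ADGWX}.
Building on OpenAI's work on K3 surfaces~\cite{OpenAI}, they characterize Oka
manifolds by a local approximation property. They deduce that the complement of
a smooth hypersurface of degree \(d\) in \(\PP^n\) is Oka if and only if
\(d\leqslant n+1\) \cite[Theorems~1.3 and~1.11]{ADGWX}; in the critical degree
they use lines meeting the hypersurface in at most two points. Their method
reaches far beyond cubics, but it depends on a new analytic theorem proved by
several stages of gluing and approximation. Our sprays are global from the
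start, so no localization theorem is needed. From Oka theory we use only the
three textbook facts in Theorem~\ref{thm:standard}, all of which are also used
in~\cite{Xie}. From algebraic geometry we use Bertini's theorem and the
classical description of plane cubics.

\medskip
\noindent\textbf{Organization of the paper.}
\smallskip

Section~\ref{sec:sprays} states the definitions and the quoted results. The
spray attached to a line is constructed in Section~\ref{sec:line}, and
Theorem~\ref{thm:criterion} is proved in Section~\ref{sec:domination}. In
Section~\ref{sec:classification} we verify \eqref{eq:star} and deduce
Theorem~\ref{thm:main}.

\section{Sprays, Oka manifolds, and plane cubics}\label{sec:sprays}

\subsection{Definitions}

A \emph{spray} on a complex manifold \(M\) is a holomorphic map
\(\sigma:E\to M\), defined on a holomorphic vector bundle \(E\) over \(M\),
with \(\sigma(0_x)=x\) for all \(x\in M\). It is \emph{dominating} if each
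restriction \(\sigma|_{E_x}\) is a submersion at \(0_x\). If such a spray
exists, \(M\) is \emph{(holomorphically) elliptic}. For example, a complex Lie
group has the dominating spray \((g,v)\mapsto g\exp v\). The \emph{velocity} of
a spray \(\sigma:M\times\C\to M\) is the vector field
\(x\mapsto\partial_t\sigma(x,0)\).

We call \(M\) \emph{Oka} if, for every \(N\) and every compact convex set
\(K\subset\C^N\), each holomorphic map from a neighborhood of \(K\) to \(M\) is
a uniform limit on \(K\) of holomorphic maps \(\C^N\to M\).

\subsection{Results used in the proof}

The following statements are, in order, Corollary~5.6.14, Proposition~5.6.15
and Proposition~5.6.3 of~\cite{ForstnericBook}. The first two are due to
Gromov~\cite{Gromov}.

\begin{theorem}\label{thm:standard}
Let \(M\) be a connected complex manifold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If \(M\) is elliptic, then it is Oka.
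\item If \(M\) is Stein and Oka, then it is elliptic.
\item If \(M'\to M\) is a connected unramified holomorphic covering, then \(M\)
is Oka if and only if \(M'\) is Oka.
\end{enumerate}
\end{theorem}

By Bertini's theorem, a general hyperplane section of a reduced irreducible
complex projective variety of dimension at least two is reduced and irreducible
\cite[Th\'eor\`eme~6.3]{Jouanolou}. Applying this \(n-2\) times, we see that an
irreducible form \(F\) remains irreducible on some plane. Irreducibility of a
form is a Zariski open condition, so \(F\) remains irreducible on a general
plane.

An irreducible plane cubic is either smooth, in which case it has nine distinct
inflection points, or projectively equivalent to one of the curves
\begin{equation}\label{eq:singular-cubics}
u^3+v^3+3uvw=0\quad\text{(nodal)},
\qquad
u^3+v^2w=0\quad\text{(cuspidal)};
\end{equation}
see, for instance, \cite[\S7.3]{BrieskornKnorrer}.

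\section{The spray attached to a line}\label{sec:line}

We record the affine lines on \(X\) by the set
\[
\Lambda=\{(a,p)\in V\times(V\setminus\{0\}):
F(a+sp)=1\text{ for all }s\in\C\}.
\]

\begin{proposition}\label{prop:spray}
For each \((a,p)\in\Lambda\) there is a spray \(\sigma_{a,p}:X\times\C\to X\)
with velocity
\begin{equation}\label{eq:velocity}
W_{a,p}(x)=dF_x(p)\,(x-a)-dF_x(x-a)\,p .
\end{equation}
\end{proposition}

\begin{proof}
The polynomial \(F(a+r(x-a)+sp)-1\) in \((x,r,s)\in V\times\C^2\) vanishes when
\(r=0\). Therefore
\begin{equation}\label{eq:factor}
F\bigl(a+r(x-a)+sp\bigr)-1=r\,h_x(r,s),
\end{equation}
where \(h_x\) is a polynomial of degree at most two in \((r,s)\) whose
coefficients are polynomials in \(x\). Consider the initial value problem
\[
\dot r=\partial_sh_x(r,s),\qquad
\dot s=-\partial_rh_x(r,s),\qquad
(r,s)|_{t=0}=(1,0),
\]
in which \(x\) is a fixed parameter. The right-hand sides have degree at most
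one in \((r,s)\). For the column \(\xi=(r,s,1)^T\) the system thus reads
\(\dot\xi=A(x)\xi\), where \(A(x)\) is a \(3\times3\) matrix of polynomials in
\(x\) with zero last row. Its solution
\[
\bigl(r(x,t),\,s(x,t),\,1\bigr)^T=e^{tA(x)}(1,0,1)^T
\]
is holomorphic on \(V\times\C\). Put
\[
\sigma_{a,p}(x,t)=a+r(x,t)\,(x-a)+s(x,t)\,p ,
\]
so that \(\sigma_{a,p}(x,0)=x\).

Now let \(x\in X\). Then \(h_x(1,0)=F(x)-1=0\). Moreover, \(h_x\) is constant
along the solution, because \(\dot r\,\partial_rh_x+\dot s\,\partial_sh_x=0\).
By \eqref{eq:factor}, \(\sigma_{a,p}(x,t)\in X\) for all \(t\in\C\). Finally,
differentiating \eqref{eq:factor} at \((r,s)=(1,0)\), where \(h_x\) vanishes,
gives
\[
\partial_sh_x(1,0)=dF_x(p),\qquad
\partial_rh_x(1,0)=dF_x(x-a).
\]
These numbers are \(\dot r(x,0)\) and \(-\dot s(x,0)\), which proves
\eqref{eq:velocity}.
\end{proof}

The proof does not require \(x-a\) and \(p\) to be independent, and it allows
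\(h_x\) to be degenerate or identically zero.

\section{Domination by cube roots of unity}\label{sec:domination}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
We first show that for each \(x\in X\) the vectors \(W_{a,p}(x)\),
\((a,p)\in\Lambda\), span \(T_xX\). Suppose that this fails at \(x\). These
vectors then span a space of dimension at most \(n-1\), so some nonzero linear
form \(\lambda\) on \(V\) vanishes on all of them and also on \(x\). Put
\(\mu=dF_x\). Since \(\mu(x)=3\), the forms \(\lambda\) and \(\mu\) are
linearly independent.

Let \((a,p)\in\Lambda\) and \(\zeta^3=1\). Then \((\zeta a,p)\in\Lambda\),
because \(F(\zeta a+sp)=F(a+\zeta^{-1}sp)\). By \eqref{eq:velocity},
\[
0=\lambda\bigl(W_{\zeta a,p}(x)\bigr)
=-3\lambda(p)+\zeta\bigl(\mu(a)\lambda(p)-\mu(p)\lambda(a)\bigr).
\]
This holds for three values of \(\zeta\), so both coefficients vanish. Thus
\begin{equation}\label{eq:key}
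\lambda(p)=0
\quad\text{and}\quad
\mu(p)\lambda(a)=0
\qquad\text{for all }(a,p)\in\Lambda .
\end{equation}

The forms \(\lambda\) and \(\mu\) remain independent on a general
three-dimensional subspace \(\Pi\subset V\). By \eqref{eq:star}, we can choose
such a \(\Pi\) so that the plane \(\PP(\Pi)\) contains one-point lines
\(\ell_1,\ell_2\) with contact points \([p_1]\ne[p_2]\). For \(i=1,2\), choose
\([a_i]\in\ell_i\setminus D\), normalized by \(F(a_i)=1\). The polynomial
\(s\mapsto F(a_i+sp_i)\) has no zero, so it is constant. Hence
\((a_i,p_i)\in\Lambda\).

The first equation in \eqref{eq:key} gives
\(\Pi\cap\ker\lambda=\Span(p_1,p_2)\). By the choice of \(\Pi\), the form
\(\mu\) is nonzero on this space; say \(\mu(p_1)\ne0\). The second equation
gives \(\lambda(a_1)=0\), so \(a_1\in\Span(p_1,p_2)\). Thus \(\ell_1\) is the
line through \([p_1]\) and \([p_2]\). It then contains two points of \(D\), a
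contradiction.

It remains to combine the sprays. The maps \(W_{a,p}:V\to V\) defined by
\eqref{eq:velocity} are polynomial of degree at most three, so they span a
finite-dimensional vector space. Choose a basis \(W_1,\ldots,W_m\) from among
them, and let \(\sigma_1,\ldots,\sigma_m\) be the corresponding sprays. By the
above, \(W_1(x),\ldots,W_m(x)\) span \(T_xX\) for every \(x\in X\). Write
\(\sigma_j^t=\sigma_j(\cdot,t)\) and form Gromov's composed spray
\[
\sigma(x,t_1,\ldots,t_m)=\sigma_m^{t_m}\circ\cdots\circ\sigma_1^{t_1}(x).
\]
Since each \(\sigma_j^0\) is the identity, \(\sigma(x,0)=x\) and
\(\partial_{t_j}\sigma(x,0)=W_j(x)\). Hence \(\sigma\) is dominating.
\end{proof}

\section{Plane sections and the classification}\label{sec:classification}

\subsection{One-point lines in a general plane}

\begin{lemma}\label{lem:sections}
If \(D\) is not exceptional, then it satisfies \eqref{eq:star}, or else
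\(\PP^n\setminus D\cong(\C^*)^j\times\C^{n-j}\) for some \(j\in\{0,1,2\}\).
\end{lemma}

\begin{proof}
Suppose first that \(F\) is irreducible. A general plane section of \(D\) is
then an irreducible cubic curve. If this curve is smooth, its inflectional
tangents are one-point lines with nine distinct contact points. If it is the
nodal curve in \eqref{eq:singular-cubics}, take the lines
\(w=\zeta u+\zeta^2v\) with \(\zeta^3=1\). On such a line the equation becomes
\((\zeta u+\zeta^2v)^3=0\), so we obtain three one-point lines, with contact
points \([-\zeta:1:0]\). If it is the cuspidal curve, the lines \(v=0\) and
\(w=0\) meet it only at \([0:0:1]\) and \([0:1:0]\), respectively. In each case
\eqref{eq:star} holds.

Suppose now that \(F\) is reducible, with repeated factors allowed. In suitable
coordinates \(F=Z_0Q\) for a quadratic form \(Q\), and
\[
\PP^n\setminus D=\{z\in\C^n:q(z)\ne0\},\qquad q(z)=Q(1,z).
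\]
Affine changes of \(z\) extend to linear changes of \((Z_0,\ldots,Z_n)\) that
keep \(Z_0\). After diagonalizing the quadratic part of \(q\), completing
squares and rescaling, we may therefore assume that
\[
q=z_1^2+\cdots+z_k^2+e,\qquad
0\leqslant k\leqslant n,\quad e\in\{0,\,1,\,z_{k+1}\},
\]
where the last value of \(e\) requires \(k<n\). For these three values the rank
of \(Q\) is \(k\), \(k+1\) and \(k+2\), respectively. The restriction of \(Q\)
to \(\{Z_0=0\}\) has rank \(k\).

Assume that \(k\geqslant2\) and that \(Q\) has rank at least three. For a
general three-dimensional subspace \(\Pi\subset V\), the form \(Q\) is
nondegenerate both on \(\Pi\) and on the two-dimensional space
\(\Pi\cap\{Z_0=0\}\). So \(D\cap\PP(\Pi)\) consists of a smooth conic and a
line meeting it in two distinct points. The tangent to the conic at either of
these points meets the conic and the line only there. Hence \eqref{eq:star}
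holds.

As \(q\not\equiv0\), exactly six normal forms remain. For \(q=z_1^2+1\) we have
\(F=Z_0(Z_1+iZ_0)(Z_1-iZ_0)\), so \(D\) is exceptional. The other five are as
follows:
\[
\begin{array}{c|c|c|c}
q & 1 & z_1,\quad z_1^2,\quad z_1^2+z_2 & z_1^2+z_2^2\\[2pt]
\hline
\rule{0pt}{13pt}\{q\ne0\} & \C^n & \C^*\times\C^{n-1} & (\C^*)^2\times\C^{n-2}
\end{array}
\]
For \(q=z_1^2+z_2\), take \(q\) as a coordinate in place of \(z_2\). For
\(q=z_1^2+z_2^2\), use the coordinates \(z_1\pm iz_2\).
\end{proof}

\subsection{Proof of the classification}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication (i)\(\Rightarrow\)(ii) is Theorem~\ref{thm:standard}(a).

For (ii)\(\Rightarrow\)(iii), let \(D\) be exceptional. In suitable coordinates
it is \(\{Z_0Z_1(Z_1-Z_0)=0\}\), and its complement is
\((\C\setminus\{0,1\})\times\C^{n-1}\). By Picard's theorem, every holomorphic
map from \(\C\) to this product has constant first component. Such maps cannot
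approximate \(t\mapsto(3+t,0,\ldots,0)\) on the closed unit disc, so the
complement is not Oka.

For (iii)\(\Rightarrow\)(i), apply Lemma~\ref{lem:sections}. The products
\((\C^*)^j\times\C^{n-j}\) are complex Lie groups and hence elliptic. Otherwise
\eqref{eq:star} holds, and \(X\) is elliptic by Theorem~\ref{thm:criterion}. Any
connected component of \(X\) is then an elliptic unramified covering of
\(\PP^n\setminus D\). By Theorem~\ref{thm:standard}(a) and~(c),
\(\PP^n\setminus D\) is Oka. It is also an affine variety, hence Stein, so it is
elliptic by Theorem~\ref{thm:standard}(b).
\end{proof}

\end{document}
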